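# Motives modulo $p$, monodromy and the rational volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a complete discretely valued field with algebraically closed residue field of characteristic $p>0$, and let $X$ be a smooth, proper $K$-variety. Smeets proved that the rational volume of $X$ is the trace of tame monodromy if $X$ has a log smooth model. We prove this formula whenever $X$ has a log regular model and its Chow motive modulo $p$ is a direct summand of a sum of twisted motives of varieties with log good reduction. We also give a trace formula that needs no tameness. If $K$ has characteristic $p$, it shows that the rational volume of a variety with a log regular model depends only on its motive modulo $p$.

## 1. Introduction

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $k$ of characteristic $p>0$. Fix a prime $\ell\ne p$, a tame closure $K^t$ and a topological generator $\varphi$ of $\mathrm{Gal}(K^t/K)$. A *variety* is a smooth, proper, connected $K$-scheme, and its *models* are proper and flat over $R$.

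The *rational volume* $\mathrm s(X)$ of a variety $X$ is the Euler characteristic of the special fibre of any weak Néron model [LS]. Nicaise [Ni1, Ni2] conjectured that
$$\mathrm s(X)=\sum_i(-1)^i\,\mathrm{Tr}\big(\varphi\mid H^i(X_{K^t},\mathbf Q_\ell)\big)\tag{1}$$
if $X$ is geometrically connected, has a $K^t$-point and is *cohomologically tame*, meaning that wild inertia acts trivially on its $\mathbf Q_\ell$-cohomology. This is known for curves [Ni1], for abelian varieties [HN], and when there is a strict normal crossings model with multiplicities prime to $p$ [NS]. Smeets [Sm] proved (1) for all varieties with *log good reduction*, that is, with a log smooth model.

In general a stronger hypothesis than Nicaise's is needed. He found cohomologically tame curves $C$ of genus one with $C(K)=\emptyset$ and non-zero trace [Ni1, 7.7]. Blowing up $\mathbf P^3$ along such a curve changes the right-hand side of (1) but not the left. We propose a hypothesis that, like Nicaise's, concerns only the generic fibre.

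**Definition 1.1.** A variety $X$ of dimension $n$ is *motivically tame* if
$$\Delta_X=\sum_i b_i\circ a_i\quad\text{in }\mathrm{CH}_n(X\times X)/p$$
for finitely many varieties $Y_i$ with log good reduction and cycles $a_i$ on $X\times Y_i$ and $b_i$ on $Y_i\times X$.

Equivalently, the motive of $X$ with $\mathbf F_p$-coefficients is a summand of a sum of Tate twists of motives of such varieties. Our main result is the following.

**Theorem 1.2.** *Let $X$ be a motivically tame variety with a log regular model. Then (1) holds. More precisely, let $\sum N_iE_i$ be the special fibre of any strict normal crossings model, and put $E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j$. Then*
$$\sum_{N_i=M}\chi(E_i^\circ)=0\quad\text{for every multiple $M$ of $p$.}\tag{2}$$

Log good reduction implies both hypotheses, so this contains Smeets's theorem. It is strictly more general over every $K$ (Example 7.1). Log regular models are predicted to exist for all varieties by resolution of singularities, and they do exist in dimension at most $2$ [CP, CJS]. One cannot use $\mathbf Q$-coefficients in Definition 1.1, since Nicaise's curves have the same rational motive as their Jacobians.

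**Corollary 1.3.** *Formula (1) holds in each of the following cases.*

* *(a) $X$ has a log regular model and receives a surjective, generically finite morphism of degree prime to $p$ from a variety with log good reduction.*
* *(b) $X$ is a cohomologically tame, geometrically rational surface.*
* *(c) $K$ has characteristic $0$, and $X$ is a geometrically connected, cohomologically tame surface with a $K^t$-point. Moreover $p_g=q=0$, Bloch's conjecture on zero-cycles holds for $X$, and $\mathrm{Pic}(X_{\overline K})$ has no $p$-torsion.*

Case (c) proves Nicaise's conjecture for Enriques surfaces in mixed characteristic with $p\neq2$, and for many surfaces of general type. A proof of Bloch's conjecture in general has been announced [OAI]; we do not use it.

To a strict normal crossings model we attach logarithmic Hodge cohomology groups $H^{a,b}_\alpha$, indexed by $\alpha\in\mathbf Q/\mathbf Z$. They give a trace formula with no tameness hypothesis.

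**Theorem 1.4.** *Let $X$ be any variety with a log regular model. For every strict normal crossings model,*
$$\mathrm s(X)=\sum_{a,b}(-1)^{a+b+1}\,a\sum_{\alpha\in\mathbf Q/\mathbf Z}\exp(2\pi i\alpha)\,\dim_kH^{a,b}_\alpha .$$
*If $K$ has characteristic $p$, the numbers $\dim_k H^{a,b}_\alpha$ depend only on the Chow motive of $X$ with $\mathbf F_p$-coefficients. Hence so does $\mathrm s(X)$.*

We have not been able to remove the hypothesis that a log regular model exists, nor to prove the invariance statement of Theorem 1.4 in mixed characteristic.

Smeets, following a suggestion of T. Saito, uses that $\omega=\operatorname{dlog}\pi$ has no zeros on a log smooth model (see also [MS]). Each term of (2) then vanishes. In our setting $\omega$ may vanish on whole components, and the individual terms need not be zero. We show that it is enough for certain complexes with differential $\tau_0d+\tau_1\omega$ to have no global cohomology, and that this property passes to motivic summands.

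The first step is modelled on Katz's proof of the monodromy theorem [Kz]. For the second, the idea of letting correspondences act on Hodge cohomology without resolving them is due to Chatzistamatiou–Rülling [CR]; see [Go, KM] for logarithmic variants over a field. Our construction, by residues in Milnor $K$-theory, also works in mixed characteristic. It uses the logarithmic diagonal of Kato–Saito [KS].

In §2 we introduce the complexes, and in §3 we show that their acyclicity implies (2). In §4 we integrate cohomology classes over cycles, and in §5 we compose correspondences. The theorems are proved in §6 and the corollary in §7.

## 2. Preliminaries on logarithmic forms

### 2.1. Models

An *sncd model* $\mathcal X$ is a regular model whose special fibre $X_s=\sum N_iE_i$ has strict normal crossings. A log blow-up turns a log regular model into an sncd model and preserves log smoothness [Ka, 10.4]. By [Ni2, §4] or [Sm, §§3–4], the two sides of (1) are respectively
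$$\sum_{N_i=1}\chi(E_i^\circ)\qquad\text{and}\qquad\sum_{N_i\in\{1,p,p^2,\dots\}}\chi(E_i^\circ).\tag{3}$$
So (2) implies (1).

### 2.2. Forms on the special fibre

Let $\mathcal X$ be an sncd model of relative dimension $n$, and give $X_s$ the induced log structure. Let $\Omega^\bullet$ be its log de Rham complex over $k$, where $k$ has the *trivial* log structure. Put $\omega=\operatorname{dlog}\pi$.

At a closed point, choose equations $x_0,\dots,x_r$ of the components through it. Complete them by units $x_{r+1},\dots,x_n$ so that, after subtracting constants, one has a regular system of parameters. Put $P=\mathbf N^{r+1}\times\mathbf Z^{n-r}$. The map
$$X_s\to\operatorname{Spec}k[P]/(x_0^{N_0}\cdots x_r^{N_r})$$
is strict. It is étale at the point, since it induces an isomorphism on the graded rings of the local rings. Hence $\Omega^1$ is locally free of rank $n+1$, with basis $\operatorname{dlog}x_i$.

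### 2.3. The complexes $\Omega_\alpha^\bullet$

For $\alpha\in\mathbf Q$, put
$$I_\alpha=\mathcal O_{\mathcal X}\Big(-\sum\lceil\alpha N_i\rceil E_i\Big),\qquad G_\alpha=I_\alpha\Big/\bigcup_{\beta>\alpha}I_\beta,\qquad \Omega^\bullet_\alpha=G_\alpha\otimes\Omega^\bullet .$$
The differential is $d(z\eta)=z(d\eta+\operatorname{dlog}z\wedge\eta)$, for a local generator $z$ of $I_\alpha$. In the chart above, $\Omega^\bullet_\alpha$ is the étale pull-back of
$$\bigoplus_{u\in\mathbf Z^{n+1},\ \min_{i\le r}u_i/N_i=\alpha}x^u\cdot\textstyle\bigwedge^\bullet k^{n+1},\qquad d=u\wedge(-)\ \text{ on the summand }x^u.\tag{4}$$
Multiplication by $\pi$ identifies $(\Omega^\bullet_\alpha,d+\omega)$ with $(\Omega^\bullet_{\alpha+1},d)$. We set $H^{a,b}_\alpha=H^b(X_s,\Omega^a_\alpha)$.

**Lemma 2.1.** *The rule $g\operatorname{dlog}f_1\cdots\operatorname{dlog}f_a\mapsto g^p\operatorname{dlog}f_1\cdots\operatorname{dlog}f_a$ defines a $p$-linear isomorphism $\Omega^a_{\alpha/p}\to\mathcal H^a(\Omega^\bullet_\alpha,d)$ that commutes with $\omega\wedge(-)$.*

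*Proof.* This is the usual inverse Cartier operator, twisted by $z\mapsto z^p$ (compare [SS, §3]). It commutes with étale base change. In (4), the summand $x^u$ has zero differential if $p\mid u$, and is acyclic otherwise. ∎

**Lemma 2.2.** *We have $\sum_a(-1)^a\chi(\Omega^a_\alpha)=0$ and*
$$m(\alpha):=-\sum_a(-1)^aa\,\chi(\Omega^a_\alpha)=\sum_{N_i\alpha\in\mathbf Z}\chi(E_i^\circ).$$

*Proof.* The sheaf $G_\alpha$ is a successive extension of line bundles $L$, one on each component $E=E_i$ with $N_i\alpha\in\mathbf Z$. The residue sequence gives $[\Omega^a|_E]=[\Omega_E^a(\log)]+[\Omega_E^{a-1}(\log)]$, with poles along $E\setminus E^\circ$. So $L$ contributes $0$ to the first sum and $\sum(-1)^a\chi(\Omega_E^a(\log)\otimes L)$ to $m(\alpha)$. By Riemann–Roch, the latter is $\deg c_n(T_E(-\log))=\chi(E^\circ)$. ∎

## 3. Twisted de Rham complexes and the error term

For $\tau=(\tau_0,\tau_1)\in k^2\setminus\{0\}$, put $\nabla_\tau=\tau_0d+\tau_1\omega\wedge(-)$. Call $\tau$ *resonant* if $\tau_0\ne0$ and $\tau_1/\tau_0\in\mathbf F_p$.

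**Definition 3.1.** An sncd model is *de Rham tame* if $R\Gamma(X_s,(\Omega^\bullet_\alpha,\nabla_\tau))=0$ for all $\alpha$ and all non-resonant $\tau$.

**Lemma 3.2.** *A log smooth sncd model is de Rham tame.*

*Proof.* The sheaf $\Omega^1/\omega$ of relative log forms is locally free of rank $n$, so $\omega$ has no zeros. At a closed point, write $\pi=v\prod_{i\le r}x_i^{N_i}$ with $v$ a unit. If some $N_i$ is prime to $p$, we can absorb $v$ into $x_i$ étale locally. Otherwise $dv$ is non-zero along the stratum, and we can take $x_n=v$.

In both cases $\pi=x^\nu$ with $\nu\notin p\mathbf Z^{n+1}$. Then $\nabla_\tau$ acts on the summand $x^u$ of (4) by wedge product with $\tau_0u+\tau_1\nu$. This vector is non-zero for non-resonant $\tau$, so the complex of sheaves is exact. ∎

**Theorem 3.3.** *A de Rham tame sncd model satisfies (2).*

*Proof.* We first prove the relation
$$m(\alpha)=\sum_{c=0}^{p-1}m\Big(\frac{\alpha+c}{p}\Big).\tag{5}$$

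Regard $\tau_0,\tau_1$ as coordinates on $\mathbf P^1_k$, and put $s=\tau_1/\tau_0$. Take Čech cochains on $X_s$ of the complex $(\Omega^a_\alpha\otimes_k\mathcal O_{\mathbf P^1}(a),\nabla_\tau)$. The result is a complex on $\mathbf P^1$ filtered by the $R\Gamma(\Omega^a_\alpha)\otimes\mathcal O(a)[-a]$. It is therefore perfect, with Euler characteristic
$$\sum_a(-1)^a(a+1)\chi(\Omega^a_\alpha)=-m(\alpha).$$
By hypothesis its cohomology is supported on $s\in\mathbf F_p$. Let $L(\alpha)$ be the alternating sum of the lengths of its cohomology at $s=0$. Multiplying by $\pi^c$ to treat the point $s=c$, we get
$$-m(\alpha)=\sum_{c=0}^{p-1}L(\alpha+c).$$

It remains to show that $L(\beta)=-m(\beta/p)$. Let $C_j$ be the canonical truncation of $(\Omega^\bullet_\beta,d)$ in degrees $\le j$. Since $\omega$ is closed,
$$F_q=\bigoplus_{i\ge0}s^iC_{i+q}$$
is a subcomplex of $k[s]$-modules of $(\Omega_\beta^\bullet[s],d+s\omega)$. The whole complex is $F_{n+1}$. We have $sF_q\subset F_{q-1}$ and $sF_0=F_{-1}$.

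The projections $C_j/C_{j-1}\to\mathcal H^j[-j]$ are quasi-isomorphisms. With Lemma 2.1 they give, for $q\geq0$, a quasi-isomorphism
$$F_q/F_{q-1}\to(\Omega^{\ge q}_{\beta/p},\ \omega\wedge(-)).$$
So $R\Gamma(F_{n+1}/F_0)$ has finite-dimensional cohomology, and $R\Gamma(F_0)$ has finitely generated cohomology over $k[s]$. The hypothesis for $\tau=(0,1)$ gives $R\Gamma(F_0/sF_0)=0$. By Nakayama's lemma, $R\Gamma(F_0)$ vanishes near $s=0$. As $F_{n+1}/F_0$ is killed by $s^{n+1}$, we obtain
$$L(\beta)=\sum_{q\ge1}\sum_{a\ge q}(-1)^a\chi(\Omega^a_{\beta/p})=-m(\beta/p).$$
This proves (5).

If $v_p(\alpha)<0$, each argument on the right of (5) has valuation $v_p(\alpha)-1$. Since $m$ vanishes on rationals with large denominator, iterating gives $m(\alpha)=0$. Taking $\alpha=1/M$ with $p\mid M$, we find $\sum_{M\mid N_i}\chi(E_i^\circ)=0$. Descending induction on $M$ yields (2). ∎

## 4. Cycles and residues

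### 4.1. Two base rings

Fix $N\ge1$ and let
$$S=\operatorname{Spec}R[t,\lambda^{\pm1}]/(\pi-\lambda t^N),$$
with the log structure generated by $t$. It is log smooth over $R$, even when $p\mid N$. Let $R'$ be its completed local ring at $(t)$. This is a discrete valuation ring with residue field $k'=k(\lambda)$. Put $\Lambda=\Omega^\bullet_{k'/k}=k'\oplus k'\omega$, where $\omega=\operatorname{dlog}\lambda$.

We work over one of two excellent regular local rings $B$.

* **(I)** $B=R'$.
* **(II)** Here $R=k[[\pi]]$, so that $R'=k'[[t]]$. We take $B=O[[t]]$, where $(O,\mathfrak m)$ is the local ring of $k[\lambda_1,\lambda_2]$ at $(\lambda_1-\lambda_2)$. There are two maps $R'\to B$, given by $\lambda\mapsto\lambda_i$.

Case (II) is needed only for Theorem 1.4. For $R'$-schemes $\mathcal U$ and $\mathcal V$, we write $\mathcal U\boxtimes\mathcal V$ for $\mathcal U\times_{R'}\mathcal V$ in case (I). In case (II) it denotes the product over $B$ of their base changes along the two maps.

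An *admissible scheme* is a proper $B$-scheme $\mathcal W$ without $t$-torsion, with a log structure that contains $t$ and is trivial on $W=\mathcal W[1/t]$. Unless specified, this is the divisorial log structure. Fibre products are taken modulo $t$-torsion.

Put $W_s=\mathcal W/t$, and let $\Omega^\bullet_{\mathcal W}$ be the log de Rham complex of $W_s$ over $k$, modulo $\operatorname{dlog}t$. Write $H(\mathcal W)=\bigoplus H^b(W_s,\Omega^a_{\mathcal W})$. A subscript $c$ denotes supports in the fibre over the closed point of $B$; in case (I) it has no effect.

The dimension of a point $y\in W_s$ is that of its closure, so $\kappa(y)$ has transcendence degree $\dim y+1$ over $k$. The dimension of $x\in W$ is that of $\overline{\{x\}}\cap W_s$. Intersection theory on $W$ is that of [Fu, §20.1]. We use the Koszul sign rule for the total degree, and $\doteq$ means equality up to a sign depending only on the dimensions involved.

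### 4.2. Integration

We use two known facts.

* On an excellent scheme, the Milnor $K$-groups of the residue fields form a complex under the tame symbols $\partial$. Norms make this complex covariant for proper morphisms [EKM, §49].
* Let $(\mathcal K,\delta)$ be the canonical residual complex of $W_s$ over $k$, indexed so that $\mathcal K^{-j}$ lives on the points $y$ of dimension $j$. Its summand at $y$ has socle $\Omega^{j+1}_{\kappa(y)/k}$. The maps $\operatorname{dlog}\colon K^M_{j+1}(\kappa(y))\to\mathcal K^{-j}$ commute up to sign with the differentials, and they take norms to traces (see [Re]).

Let $\mathcal E$ be $\mathcal K^0$ for the scheme $\operatorname{Spec}B/t$. It is $k'\omega$ in case (I). In case (II) it is $H^1_{\mathfrak m}(\Omega^2_{O/k})$, with socle $k'\omega$.

Let $x\in W$ have dimension $j$, and let $h\in K^M_{j-d}(\kappa(x))$. Write $\partial_s$ for the part of $\partial$ supported on $W_s$. Define
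$$\rho_{x,h}\colon\Omega^{d+1}_{\mathcal W}\to\mathcal K^{-j},\qquad g\operatorname{dlog}f_0\cdots\operatorname{dlog}f_d\mapsto g\cdot\operatorname{dlog}\partial_s\big(\{t,f_0,\dots,f_d\}\cdot h\big),$$
where the $f_i$ are sections of the log structure.

To see that this is well defined, let $v$ run over the valuations given by the components of the special fibre of the normalization of $\overline{\{x\}}$. Log forms of degree $j+2$ on the log point $\operatorname{Spec}\kappa(v)$ have a residue in $\Omega^{j+1}_{\kappa(v)/k}$, and $\operatorname{res}_v\circ\operatorname{dlog}=\operatorname{dlog}\circ\,\partial_v$. Therefore
$$\rho_{x,h}(\eta)=\sum_v\operatorname{Tr}\operatorname{res}_v(\operatorname{dlog}t\wedge\eta\wedge\operatorname{dlog}h),$$
which depends only on $\eta$ and is $\mathcal O_{W_s}$-linear. Taking $j=d$, we obtain a map $\rho_z$ for each $d$-cycle $z$ on $W$.

**Proposition 4.1.** *We have $\delta\rho_z=0$, so that $\rho_z$ and the trace define a map*
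$$\int_z\colon H^d_c(W_s,\Omega^{d+1}_{\mathcal W})\to\mathcal E,$$
*which we extend by zero in other bidegrees. Moreover:*

* *(a) $\int_z$ depends only on the class of $z$ in $\mathrm{CH}_d(W)/p$;*
* *(b) $\int_zf^*\theta=\int_{f_*z}\theta$ for every morphism $f$ of admissible schemes;*
* *(c) $\int_z\theta\,c_1(L)\doteq\int_{c_1(L)\cap z}\theta$ for every line bundle $L$ on $\mathcal W$.*

*Proof.* Put $\sigma=\{t,f_0,\dots,f_d\}$. Its entries are units away from $W_s$, so $\partial(\sigma z)=\partial_s(\sigma z)$. Then $\partial^2=0$ gives $\delta\rho_z=0$.

If $\dim x=d+1$ and $h\in\kappa(x)^\times$, then $\partial(\sigma h)=\partial_s(\sigma h)\pm\sigma\operatorname{div}h$. Applying $\partial$ again gives
$$\rho_{\operatorname{div}h}\doteq\delta\rho_{x,h}.\tag{6}$$
This proves (a). Part (b) follows from the covariance of both complexes.

For (c), take $z=[x]$. Choose a rational section of $L$ on $\overline{\{x\}}$, with local expressions $h_i$ and transition functions $g_{ij}=h_i/h_j$. Then
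$$\rho_{x,h_i}-\rho_{x,h_j}=\rho_z(-\wedge\operatorname{dlog}g_{ij}).$$
Together with (6), this says that the Čech cochain $(\rho_{x,h_i})_i$ is a homotopy between the two sides of (c). ∎

### 4.3. Thom classes

Let $\Delta\subset\mathcal Z$ be a strict closed immersion of admissible schemes, with $\Delta_s$ in the closed fibre and $\Omega^1_\Delta$ locally free. Assume that, locally along $\Delta_s$, the pair $(Z_s,\Delta_s)$ is strict and essentially étale over $(\Delta_s\times\mathbf A^c,\Delta_s\times0)$. As there is no $t$-torsion, $\Delta$ is then regularly embedded in $\mathcal Z$, with local equations $y_1,\dots,y_c$.

The local cohomology of $\Omega^a_{\mathcal Z}$ along $\Delta_s$ is concentrated in degree $c$. So the usual generalized fractions
$$\eta\mapsto\Big[\frac{dy_1\cdots dy_c\wedge\eta}{y_1,\dots,y_c}\Big]$$
define a Gysin map. By this formula, Gysin maps are transitive, linear over $H(\mathcal Z)$ and compatible with transversal pull-back. The image of $1$ is the *Thom class* $u\in H_c(\mathcal Z)$.

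**Proposition 4.2.** *Let $f\colon\mathcal W\to\mathcal Z$ be a morphism, $z$ a cycle on $W$ and $\theta\in H(\mathcal W)$. Then*
$$\int_z\theta\,f^*u\doteq\int_{\Delta^!z}\theta,$$
*where the second integral is taken on $f^{-1}(\Delta)$.*

*Proof.* We may assume that $\mathcal W$ is integral and $z=[W]$. Let $\mathcal N$ be the normal bundle of $\Delta$, and let $C$ be the normal cone of $f^{-1}(\Delta)$ in $W$. Blow up $\Delta\times\infty$ in $\mathcal Z\times\mathbf P^1$. The Thom class of $\Delta\times\mathbf P^1$ restricts to $u$ over $0$. Over $\infty$ it restricts to zero on $\mathrm{Bl}_\Delta\mathcal Z$, and to the Thom class $u_0$ of the zero section on $\mathbf P(\mathcal N\oplus1)$. Proposition 4.1(a,b) gives
$$\int_z\theta u=\int_{\mathbf P(C\oplus1)}\theta u_0.$$

Lift the last cycle to the bundle of complete flags $V_1\subset\dots\subset V_{c+1}$ in $\mathcal N\oplus1$. The loci $F_j=\{(0,1)\in V_{c+1-j}\}$ are smooth over $\Delta$. Each $F_j$ is the divisor in $F_{j-1}$ of a section of $L_j=V_{c+2-j}/V_{c+1-j}$, and $F_c$ is the preimage of the zero section. So $u_0$ pulls back to $\pm\prod c_1(L_j)$.

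By Proposition 4.1(b,c), our integral is, up to sign, that of $\theta$ over $c_{\rm top}(\mathcal Q)\cap[\mathbf P(C\oplus1)]$, where $\mathcal Q$ is the universal quotient bundle. This cycle pushes forward to $\Delta^!z$ [Fu, 3.3 and 6.1]. ∎

### 4.4. Stokes and Fubini

Let $\mathcal A$ and $\mathcal A'$ be proper, flat $R'$-schemes of pure relative dimensions $d$ and $e$, with generically reduced special fibres. Write $\int_A$ and $\int_{A'}$ for the integrals over their generic fibres, with values in $k'\omega$. At a generic point of $A_s$ with residue field $\kappa$, we have $\Omega^\bullet_{\mathcal A}=\Omega^\bullet_{\kappa/k}$, and $\rho_A$ is the identity.

In what follows, $R\Gamma(\Omega^\bullet)$ is formed with the zero differential on forms. We have $\Lambda\cong\mathrm{Hom}_{k'}(\Lambda,k'\omega)$. Hence, for a dg $\Lambda$-module $M$, a functional $\phi\colon H(M)\to k'\omega$ extends uniquely to a morphism $\hat\phi\colon M\to\Lambda$ in the derived category of $\Lambda$.

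**Lemma 4.3.**

* *(a) For $\eta\in H^d(A_s,\Omega^d_{\mathcal A})$, the form $\int_Ad\eta\in k'\omega$ is exact.*
* *(b) In case (I), $\hat\int_{A\boxtimes A'}\doteq\hat\int_A\otimes\hat\int_{A'}$ on $R\Gamma(\Omega^\bullet_{\mathcal A})\otimes^L_\Lambda R\Gamma(\Omega^\bullet_{\mathcal A'})$.*
* *(c) In case (II), $\int_{A\boxtimes A'}\doteq\int_A\otimes\int_{A'}\otimes\,1$ on $(H(\mathcal A)\otimes_kH(\mathcal A'))\otimes_{k'\otimes k'}H^1_{\mathfrak m}(O)$.*

*Proof.* The maps $\rho$ take values in dualizing sheaves, whose sections are determined at generic points.

(a) The trace of Frobenius on the dualizing sheaf is generically the Cartier operator [Re, §1], so it kills $\rho_A\circ d$. It also commutes with the trace to $k'\omega$. Thus $\int_Ad\eta$ is killed by the Cartier operator.

(b) Let $\mathfrak d_A$ be the dualizing sheaf of $A_s$ over $k'$. The morphism $\hat\int_A$ is induced by the trace and by the $\Lambda$-linear extension $\hat\rho_A\colon\Omega^\bullet_{\mathcal A}\to\Lambda\otimes\mathfrak d_A[-d]$ of $\rho_A$. Dualizing sheaves and traces are compatible with products over a field. So it suffices to see that $\hat\rho$ is multiplicative at generic points.

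Near such a point, embed the special fibre in a smooth $k'$-scheme $T$, with equations $y_1,\dots,y_c$ forming a regular sequence. For a Kähler form $\eta$ we claim that
$$\hat\rho(\eta)\doteq\operatorname{pr}\Big[\frac{dy_1\cdots dy_c\wedge\eta}{y_1,\dots,y_c}\Big],$$
where $\operatorname{pr}\colon\Omega^\bullet_{T/k}\to\Lambda\otimes\Omega^{\rm top}_{T/k'}$ is the $\Lambda$-linear projection. This holds for $A_s$, for $A'_s$, and for their possibly non-reduced product. Indeed, both sides are $\Lambda$-linear, so only their $\omega$-components need comparing. Each is the restriction of $\eta$ to the residue field, multiplied by the length of the local ring. On the left, this is because $\partial_s\{t\}$ is the cycle of the special fibre. On the right, it is the standard formula for the fundamental class of a complete intersection.

The displayed expression is multiplicative, as one sees by concatenating the equations.

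(c) Here the special fibre is a localization of $A_s\times_kA'_s$. It is generically reduced, so all three maps $\rho$ are generically the identity. We conclude by the compatibility of traces with products over $k$. ∎

## 5. The action of correspondences

### 5.1. Base change

Let $\mathcal X$ be an sncd model whose multiplicities divide $N$. Let $\mathcal X'$ be the base change to $R'$ of the fs fibre product $\mathcal X\times^{\rm fs}_RS$. In the notation of §2.2, this fibre product is locally $\operatorname{Spec}\mathcal O_{\mathcal X}\otimes_{\mathbf Z[P]}\mathbf Z[Q]$, where
$$Q=\{x^ut^j:\ v_i(u,j):=(N/N_i)u_i+j\ge0\ \text{ for all }i\le r\}.$$
Globally it is therefore $\operatorname{Spec}\bigoplus_{j\in\mathbf Z}I_{-j/N}\,t^j$. The scheme $\mathcal X'$ is log regular, and it is log smooth over $R'$ if $\mathcal X$ is log smooth over $R$.

**Lemma 5.1.**

* *(a) $H(\mathcal X')=\big(\bigoplus_{\alpha\in\mathbf Q}H^{*,*}_\alpha\big)\otimes_{k[\lambda^{\pm1}]}k'$.*
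* *(b) $\mathcal X$ is de Rham tame if and only if $R\Gamma(\Omega^\bullet_{\mathcal X'},\nabla_\tau)=0$ for all non-resonant $\tau$.*
* *(c) $X'_s$ is reduced, and $(\xi,\eta)\mapsto\int_X\xi\eta$ is a perfect pairing on $H(\mathcal X')$.*

*Proof.* Before localizing to $k'$, the fibre $t=0$ is $\operatorname{Spec}\bigoplus_jG_{-j/N}\,t^j$. Its log de Rham complex modulo $\operatorname{dlog}t$ is $\bigoplus_\alpha\Omega^\bullet_\alpha$, with $\operatorname{dlog}\lambda=\operatorname{dlog}\pi$. This gives (a).

For each $\tau$, the cohomology of this complex is a graded $k[\lambda^{\pm p}]$-module, hence a free one. So it vanishes if and only if its localization does. This gives (b).

The $v_i$ are integer-valued and $v_i(t)=1$, so $t$ generates the ideal of interior monomials of $k[Q]$. That ideal is radical and is the canonical module. Hence $k[Q]/(t)$ is reduced and Gorenstein, with dualizing sheaf generated by the residue of $\operatorname{dlog}t\operatorname{dlog}x_0\cdots\operatorname{dlog}x_n$. Since $X'_s$ is essentially étale over it, $\rho_X$ identifies $\Omega^{n+1}_{\mathcal X'}$ with the dualizing sheaf. Now (c) is Serre duality. ∎

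### 5.2. Composition

Let $X$ and $Y$ have sncd models $\mathcal X$ and $\mathcal Y$, and let $a$ be a $d$-cycle on $X\times Y$. For $\xi\in H(\mathcal X')$ and $\eta\in H(\mathcal Y')$, put
$$\Psi_a(\xi,\eta)=\int_a\xi\eta\in k'\omega,$$
the integral being taken on $\mathcal X'\times_{R'}\mathcal Y'$. By Lemma 5.1(c), there is a unique map $a_*\colon H(\mathcal X')\to H(\mathcal Y')$ with $\int_Y(a_*\xi)\eta=\Psi_a(\xi,\eta)$. It depends only on the class of $a$ modulo $p$, and it raises both degrees by $\dim Y-d$.

Only finitely many cycles will occur in each argument. For each of their components, normalize its closure in $\mathcal X\times_R\mathcal Y$. We take $N$ divisible by all multiplicities in the special fibres of these schemes. The local description of §5.1 applies at the generic points of those fibres. It shows that the normalized closure $\mathcal A$ of each component in $\mathcal X'\times_{R'}\mathcal Y'$ has generically reduced special fibre. Thus Lemma 4.3 applies to it.

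**Theorem 5.2.** *Let $X$, $Y$ and $X_1$ have sncd models, and let $a$ and $b$ be equidimensional cycles on $X\times Y$ and $Y\times X_1$. If $\mathcal Y$ is log smooth, or if $K$ has characteristic $p$, then $(b\circ a)_*\doteq b_*a_*$.*

*Proof.* We use the base ring (I) under the first hypothesis and (II) under the second.

*The diagonal.* Let $\mathcal Z=\mathcal Y'\boxtimes\mathcal Y'$, with the product log structure. Its charts $Q\oplus_{\mathbf N}Q'$ are saturated because $v_i(t)=1$ for all $i$. It is log regular. In case (I) this holds because it is log smooth over $R'$. In case (II) it holds because $t$ is a non-zero divisor and $Z_s$ is essentially étale over $\operatorname{Spec}k[Q\oplus_{\mathbf N}Q']/(t)$.

For each component of $Y_s$, let $x_i$ and $x_i'$ be the two pull-backs of a local equation. Let $q\colon\tilde{\mathcal Z}\to\mathcal Z$ be the log blow-up of all the ideals $(x_i,x'_i)$. It is log étale and $Rq_*\mathcal O=\mathcal O$ [Ka, 11.3]. Hence $H_c(\tilde{\mathcal Z})=H_c(\mathcal Z)$.

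The diagonal $\Delta\cong\mathcal Y'$ lifts to $\tilde{\mathcal Z}$, and the $x_i'/x_i$ are units along it. So the first projection $\tilde Z_s\to Y'_s$ is strict near $\Delta_s$. This projection is also essentially log smooth: by hypothesis in case (I), and by the charts $k[Q]/(t)$ in case (II). Hence §4.3 applies and gives a Thom class $u\in H_c(\mathcal Z)$.

We may assume that $a$ and $b$ are prime cycles, with normalized closures $\mathcal A$ and $\mathcal A'$. Then $\Delta^![A\boxtimes A']$ pushes forward to $b\circ a$. In case (II), one first intersects with the divisor $\lambda_1=\lambda_2$, which by flatness gives $[A\times A']$. Propositions 4.1(b) and 4.2 therefore give
$$\Psi_{b\circ a}(\xi,\eta)\doteq\int_{A\boxtimes A'}\xi\,u\,\eta.\tag{7}$$

*The Künneth formula.* In case (I), $\omega$ has no zeros on $Y'_s$. So the sections of $\Omega^\bullet_{\mathcal Y'}$ over affine opens are free $\Lambda$-modules, and
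$$R\Gamma(\Omega^\bullet_{\mathcal Z})=R\Gamma(\Omega^\bullet_{\mathcal Y'})\otimes^L_\Lambda R\Gamma(\Omega^\bullet_{\mathcal Y'}).$$
For functionals $\phi,\psi\colon H(\mathcal Y')\to k'\omega$, let $U(\phi,\psi)$ be the $\omega$-component of $(\hat\phi\otimes\hat\psi)(u)$.

In case (II), the Künneth formula over $k$ gives
$$H_c(\mathcal Z)=(H(\mathcal Y')\otimes_kH(\mathcal Y'))\otimes_{k'\otimes k'}H^1_{\mathfrak m}(O),$$
and we put $U(\phi,\psi)=(\phi\otimes\psi\otimes1)(u)\in\mathcal E$.

In both cases, (7) and Lemma 4.3 give
$$\Psi_{b\circ a}(\xi,\eta)\doteq U\big(\Psi_a(\xi,-),\Psi_b(-,\eta)\big).\tag{8}$$
The pairing $U$ does not depend on $a$ or $b$. Apply (8) with both cycles equal to $\Delta_Y$. By Lemma 5.1(c), this gives $U\big(\int_Y\xi'(-),\psi\big)\doteq\psi(\xi')$ for all $\xi'$ and $\psi$. Substituting $\xi'=a_*\xi$ in (8) yields $\Psi_{b\circ a}(\xi,\eta)\doteq\Psi_b(a_*\xi,\eta)$, as required. ∎

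## 6. Proof of the main theorems

*Proof of Theorem 1.2.* Let $\mathcal X$ be an sncd model of $X$. By Theorem 3.3 and §2.1, it suffices to show that $\mathcal X$ is de Rham tame. Choose $Y_i$, $a_i$ and $b_i$ as in Definition 1.1. We may assume that the cycles are equidimensional, with $\dim a_i+\dim b_i=n+\dim Y_i$. Choose log smooth sncd models $\mathcal Y_i$. By Theorem 5.2, there are signs $\epsilon_i$ with
$$\sum_i\epsilon_i\,b_{i*}a_{i*}=\mathrm{id}\quad\text{on }H(\mathcal X').\tag{9}$$

Fix a non-resonant $\tau$, and put $\bar\tau=(\tau_0,-\tau_1)$. Let $C_\tau(\mathcal X)=R\Gamma(\Omega^\bullet_{\mathcal X'},\nabla_\tau)$, with its finite Hodge filtration. This is a complex of vector spaces over $k''=k(\lambda^p)$. Define
$$\gamma\colon k'\omega\to k'',\qquad\sum_{j=0}^{p-1}h_j\lambda^j\omega\mapsto h_0\qquad(h_j\in k'').$$
The map $\gamma$ kills exact forms. It identifies $\mathrm{Hom}_{k'}(-,k'\omega)$ with the $k''$-dual $(-)^\vee$.

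Let $\mathcal A$ be the normalized closure of a $d$-dimensional component of $a_i$. The product of forms maps $(\Omega^\bullet_{\mathcal X'},\nabla_\tau)\otimes(\Omega^\bullet_{\mathcal Y_i'},\nabla_{\bar\tau})$ to the quotient complex $(\Omega^{\le d+1}_{\mathcal A},\tau_0d)$. The hypercohomology of the latter in its top degree $2d+1$ is
$$H^d(\Omega_{\mathcal A}^{d+1})\big/\tau_0\,dH^d(\Omega_{\mathcal A}^d).$$
By Lemma 4.3(a), $\gamma\circ\int_A$ is defined on this quotient. Summing over components gives, up to shifts of degree and filtration, a morphism
$$\tilde\Psi_{a_i}\colon C_\tau(\mathcal X)\to C_{\bar\tau}(\mathcal Y_i)^\vee$$
in the filtered derived category. It induces $\Psi_{a_i}$ on the cohomology of the graded pieces.

The same construction applies to $b_i$ and to $\Delta_{Y_i}$, and $\tilde\Psi_{\Delta_{Y_i}}$ is invertible by Lemma 5.1(c). Consider
$$\sum_i\epsilon_i\,\tilde\Psi_{b_i}\circ\tilde\Psi_{\Delta_{Y_i}}^{-1}\circ\tilde\Psi_{a_i}\colon\ C_\tau(\mathcal X)\to C_{\bar\tau}(\mathcal X)^\vee .$$
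By (9), it induces the duality isomorphism of Lemma 5.1(c) on graded pieces. So it is a quasi-isomorphism. But it factors through a sum of shifts of the $C_\tau(\mathcal Y_i)$, which are acyclic by Lemmas 3.2 and 5.1(b). Hence $C_\tau(\mathcal X)$ is acyclic, and $\mathcal X$ is de Rham tame by Lemma 5.1(b). ∎

*Proof of Theorem 1.4.* By Lemma 2.2, the right-hand side is $\sum_i\chi(E_i^\circ)\sum_{\zeta^{N_i}=1}\zeta$, where $\zeta$ runs over complex roots of unity. This equals $\mathrm s(X)$ by (3).

Now let $K$ have characteristic $p$, and let $X$ and $Y$ be varieties with sncd models. Suppose that $a$ and $b$ are mutually inverse correspondences of degree $0$ between them, modulo $p$. By Theorem 5.2, $a_*\colon H(\mathcal X')\to H(\mathcal Y')$ is an isomorphism preserving bidegrees.

The group $k^\times$ acts on $R'$ over $R$ by $t\mapsto gt$ and $\lambda\mapsto g^{-N}\lambda$. Since $\operatorname{dlog}g=0$, the integrals and hence $a_*$ are equivariant. By Lemma 5.1(a), $H^{*,*}_\alpha$ is the eigenspace of the character $g^{-N\alpha}$ if $N\alpha\in\mathbf Z$, and it is zero otherwise. So $a_*$ identifies these spaces for the two models. ∎

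## 7. Applications to covers and surfaces

*Proof of Corollary 1.3.* (a) If $f\colon Y\to X$ is generically finite and surjective, then $\Gamma_f\circ{}^t\Gamma_f=\deg(f)\,\Delta_X$. So $X$ is motivically tame.

The same identity shows that motivic tameness descends from a finite tame extension $L/K$. Indeed, $\mathcal O_L$ is log étale over $R$, so a variety with log good reduction over $L$ also has it over $K$. Surfaces have sncd models [CP, CJS]. In (b) and (c) it therefore suffices to show that, after a tame extension, the motive of $X$ modulo $p$ is a sum of Tate motives. By cohomological tameness, we may assume that Galois acts trivially on $\mathrm{Pic}(X_{\overline K})$ modulo torsion.

(b) The Picard scheme is étale and torsion-free, and $\mathrm{Br}(K)=0$. So every line bundle on $X_{\overline K}$ is defined over $K$. The same then holds for every $(-1)$-curve, since it is alone in its linear system. Contracting such curves leads to a form of $\mathbf P^2$ or of a Hirzebruch surface. This form is split, because its line bundles are defined over $K$. The blow-up formula concludes.

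(c) We may assume that $X$ has a $K$-point $x$. The lattice $\mathrm{Pic}(X)\otimes\mathbf Z_{(p)}=\mathrm{Pic}(X_{\overline K})\otimes\mathbf Z_{(p)}$ is unimodular. Choose dual bases $D_i$ and $D_i^\vee$, and consider the projector
$$e=\Delta_X-x\times X-X\times x-\sum_iD_i\times D_i^\vee\in\mathrm{CH}_2(X\times X)\otimes\mathbf Z_{(p)}.$$
Over a universal domain, $e$ is killed by the order of $\mathrm{Pic}(X_{\overline K})_{\rm tors}$ [GO, 2.2, 2.3 and 2.5], so it vanishes there. In characteristic $0$, a self-correspondence of degree $0$ of a geometrically integral surface that vanishes over a field extension is nilpotent [Gi]. Hence $e=0$. ∎

**Example 7.1.** *Over every $K$ there is a motivically tame surface with a $K$-point that has log good reduction over no tame extension.*

If $p$ is odd, put $r=2$ and let $E$ be the elliptic curve $y^2=x^3-\pi x$. If $p=2$, put $r=3$ and let $E$ be $y^2+\pi y=x^3$. Then $E$ has good reduction over a tame extension, and $(0,0)$ generates a subgroup $G$ of order $r$.

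Let $f$ be a separable Eisenstein polynomial of degree $p$, and let $C\to\mathbf P^1$ be the cyclic cover $w^r=zf(z)$. Identify its group with $G$, and put $X=(E\times C)/G$, with $G$ acting on $E$ by translation. This is a smooth surface with a $K$-point.

For $g\in G$, the class $\Gamma_g-\Delta_E\in\mathrm{Pic}(E\times E)$ is killed by $r$. So translation by $g$ is the identity on the motive of $X$ modulo $p$. The quotient $h\colon X\to(E/G)\times\mathbf P^1$ by these translations therefore satisfies
$${}^t\Gamma_h\circ\Gamma_h=\sum_{g\in G}\Gamma_g\equiv r\Delta_X\pmod p.$$
The tame elliptic curve $E/G$ has log good reduction [BS]. Hence $X$ is motivically tame, and Theorem 1.2 gives $\mathrm s(X)=2r$.

On the other hand, the fibre of $X\to\mathbf P^1$ over a root $z$ of $zf(z)$ has the form $rF_z$. The classes $F_z-F_0\in\mathrm{Pic}(X_{\overline K})[r]=H^1(X_{\overline K},\mu_r)$ are pairwise distinct, because the generic fibre is geometrically integral. Wild inertia permutes the roots of $f$ non-trivially, so it acts non-trivially on $H^1(X_{\overline K},\mu_r)$. For a variety with log good reduction this action is trivial [Na, 0.1.1].
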